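\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage[margin=2.1cm, includehead, includefoot]{geometry}

\def\AA{\mathcal{A}}
\def\JJ{\mathcal{J}}
\def\QQ{\mathcal{Q}}
\newcommand{\ZS}{Zappa-Sz\'{e}p }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Presenting the $C^*$-algebra of a Zappa-Sz\'{e}p product]{A short proof of the presentation theorem for $C^*$-algebras of Zappa-Sz\'{e}p products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Ramagge, Robertson and Whittaker showed that, for a large class of \ZS products $U\bowtie A$, Li's semigroup $C^*$-algebra is universal for representations of the two factors satisfying two commutation relations. We give a short, self-contained proof of their theorem. It needs neither a formula for least common multiples in $U\bowtie A$ nor the knowledge that they exist. Instead, we observe that a certain set of monomials is closed under multiplication, and we read off Li's relations from the left regular representation. The right LCM property of $U\bowtie A$ is a by-product, and the presentation of the boundary quotient follows quickly.
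\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A universal $C^*$-algebra is most useful when its relations are easy to check. When a semigroup is assembled from two simpler ones, it is therefore natural to look for a presentation of its $C^*$-algebra which involves only the two pieces and the way they interact.

Nica \cite{Nica} attached $C^*$-algebras to the positive cones of quasi-lattice ordered groups. His covariance condition allows any non-zero word in the generating isometries and their adjoints to be rewritten as $V_pV_q^*$. Li \cite{Li} defined a $C^*$-algebra $C^*(P)$ for every left cancellative semigroup $P$, using additional projections indexed by right ideals. Brownlowe, Ramagge, Robertson and Whittaker \cite{BRRW} applied Li's construction to a class of \ZS products $U\bowtie A$ which includes Nica's cones, the semigroups of self-similar group actions, and the $ax+b$-semigroup over $\mathbb Z$. Their main result \cite[Theorem~4.3]{BRRW} presents $C^*(U\bowtie A)$ by representations of $U$ and $A$ and two commutation relations. For the case where $A$ is a group, related results have since been proved for small categories \cite[Theorem~5.2]{BKQS} and for product systems \cite{LY}.

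The argument in \cite{BRRW} first constructs right least common multiples in $U\bowtie A$ and checks their minimality \cite[Lemma~3.3]{BRRW}. It then uses the description of the constructible ideals of a right LCM semigroup \cite[Remark~2.5]{BRRW}. Finally, it verifies Li's relation $e_Xe_Y=e_{X\cap Y}$ by an operator calculation which is matched, case by case, with the constructed multiples. We show that all three steps can be avoided. Write $S$ and $T$ for the sets of generating isometries coming from $A$ and $U$. The only rewriting we need is
\[
S^*TT^*S\subseteq TS^*ST^*\subseteq TSS^*T^*,
\]
and we never record which elements it produces. There is no need to: if a monomial $V_pV_q^*$ acts on $\ell^2(P)$ as the projection onto $\ell^2(X)$, then $p=q$ and $X=pP$. This forces Li's relations, and it also shows that $U\bowtie A$ is right LCM.

Several ingredients are not new. The rewriting of words goes back to Nica \cite{Nica}. The link between least common multiples and semigroups of fractions goes back to Clifford \cite{Cliff}, and it was brought to Li's algebras by Norling \cite{Nor}, who identified $C^*(P)$ for right LCM $P$ with the $C^*$-algebra of an inverse semigroup realised on $\ell^2(P)$. Our Proposition~\ref{prop: criterion} is close in spirit to Norling's work. It is a converse to the known fact that, for right LCM $P$, the monomials $v_pv_q^*$ together with $0$ are closed under multiplication; see the proof of \cite[Lemma~3.11]{BLS}. The individual moves in the display above, and the easy half of the proof (Step~1 below), are already in \cite{BRRW}. Our contribution is the use of the converse to remove the rest of the argument. No result of these papers is assumed.

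Section~\ref{sec: background} fixes notation for semigroups and Li's algebras. Section~\ref{sec: products} introduces \ZS products and the three elementary facts that we need about them. The main theorem is proved in Section~\ref{sec: main}, and in Section~\ref{sec: boundary} we deduce the presentation of the boundary quotient.

\section{Background}\label{sec: background}

\subsection{Semigroups}
Every semigroup below is discrete and has an identity. A left cancellative semigroup $P$ is \emph{right LCM} if each intersection $pP\cap qP$ is either empty or of the form $rP$. An \emph{isometric representation} of $P$ is a map $V$ from $P$ to the isometries of a unital $C^*$-algebra such that $V_pV_q=V_{pq}$. An idempotent isometry equals $1$, so $V$ sends the identity to $1$.

\subsection{Semigroup $C^*$-algebras}
Let $P$ be left cancellative. For $p\in P$ and $X\subseteq P$ write $pX=\{px:x\in X\}$ and $p^{-1}X=\{y\in P:py\in X\}$. The \emph{constructible right ideals} form the smallest family $\JJ(P)$ which contains $P$ and $\varnothing$, and which contains $pX$, $p^{-1}X$ and $X\cap Y$ whenever it contains $X$ and $Y$.

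\begin{definition}[{\cite[Definition~2.2]{Li}}]\label{def: Li}
The algebra $C^*(P)$ is the universal $C^*$-algebra generated by an isometric representation $v$ of $P$ and projections $\{e_X:X\in\JJ(P)\}$ such that
\begin{equation}\label{eq: Li}
e_P=1,\qquad e_\varnothing=0,\qquad v_pe_Xv_p^*=e_{pX},\qquad e_Xe_Y=e_{X\cap Y}.
\end{equation}
\end{definition}

These relations give $v_pv_p^*=e_{pP}$, and hence $v_p^*v_q=v_p^*e_{pP\cap qP}v_q$. If $px=qy$, then $e_{pxP}=v_pv_xv_y^*v_q^*$. Therefore
\begin{equation}\label{eq: v cov}
v_p^*v_q=
\begin{cases}
v_xv_y^* & \text{if $px=qy$ and $pP\cap qP=pxP$,}\\
0 & \text{if $pP\cap qP=\varnothing$.}
\end{cases}
\end{equation}
We are not assuming here that one of the two cases occurs.

Let $\{\delta_q:q\in P\}$ be the usual basis of $\ell^2(P)$. Define isometries $L_p$ by $L_p\delta_q=\delta_{pq}$, and let $1_X$ be the projection onto $\ell^2(X)$. Evaluating on basis vectors gives
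\begin{equation}\label{eq: regular}
L_p1_XL_p^*=1_{pX},\qquad L_p^*1_XL_p=1_{p^{-1}X},\qquad 1_X1_Y=1_{X\cap Y}.
\end{equation}
In particular there is a representation $\lambda$ of $C^*(P)$, the \emph{left regular representation}, with $\lambda(v_p)=L_p$ and $\lambda(e_X)=1_X$.

\section{Zappa-Sz\'{e}p products}\label{sec: products}

We use the notation of \cite[Definition~3.1]{BRRW}; see also \cite{Brin}.

\begin{definition}\label{def: ZS}
Let $U$ and $A$ be semigroups with identities $e_U$ and $e_A$. Let $(a,u)\mapsto a\cdot u\in U$ and $(a,u)\mapsto a|_u\in A$ be maps on $A\times U$ such that
\begin{align*}
e_A\cdot u&=u, & (ab)\cdot u&=a\cdot(b\cdot u), & a\cdot e_U&=e_U, & a\cdot(uw)&=(a\cdot u)(a|_u\cdot w),\\
a|_{e_U}&=a, & a|_{uw}&=(a|_u)|_w, & e_A|_u&=e_A, & (ab)|_u&=a|_{b\cdot u}\,b|_u.
\end{align*}
The \emph{\ZS product} $U\bowtie A$ is the semigroup $U\times A$ with
\[
(u,a)(w,b)=(u(a\cdot w),\,a|_w\,b).
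\]
\end{definition}

We regard $U$ and $A$ as subsemigroups of $U\bowtie A$ via $u\mapsto(u,e_A)$ and $a\mapsto(e_U,a)$. Then $(u,a)=ua$ and $au=(a\cdot u)\,a|_u$. The hypotheses of the main theorem of \cite{BRRW} are the following.
\begin{enumerate}
\item[(H1)] $U$ is right LCM.
\item[(H2)] $A$ is left cancellative, and inclusion is a total order on $\JJ(A)$.
\item[(H3)] Each $a\in A$ acts bijectively on $U$.
\end{enumerate}

\begin{lemma}\label{lem: ideals}
Assume (H1)--(H3), and write $P=U\bowtie A$. Let $u,w,z\in U$ and $a\in A$.
\begin{enumerate}
\item[(a)] $P$ is left cancellative.
\item[(b)] $uP=uU\times A$.
\item[(c)] If $a\cdot z=u$, then $aP\cap uP=azP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(u,a)$. The first coordinate of $(u,a)(w,b)$ determines $a\cdot w$, and hence $w$. The second coordinate then determines $b$. This proves (a), and (b) holds because $u(w,b)=(uw,b)$.

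For (c), surjectivity of the action of $a|_z$ gives $a\cdot(zU)=(a\cdot z)(a|_z\cdot U)=uU$. Since $a$ acts injectively, $a\cdot w\in uU$ if and only if $w\in zU$. By (b), this says that $a(w,b)\in uP$ if and only if $(w,b)\in zP$.
\end{proof}

\section{The $C^*$-algebra $C^*(U\bowtie A)$}\label{sec: main}

We begin with a way of recognising Li's algebra, valid for any left cancellative semigroup.

\begin{prop}\label{prop: criterion}
Let $P$ be left cancellative, and let $B$ be a $C^*$-algebra generated by an isometric representation $V$ of $P$. Suppose that there is a homomorphism $\phi:B\to C^*(P)$ with $\phi(V_p)=v_p$ for all $p$, and that every product $V_p^*V_q$ belongs to
\[
\Sigma:=\{V_xV_y^*:x,y\in P\}\cup\{0\}.
\]
Then $\phi$ is an isomorphism, and $P$ is right LCM.
\end{prop}

\begin{proof}
The set $\Sigma$ contains every $V_p$ and $V_p^*$, and the hypothesis makes it closed under multiplication. Say that $E\in\Sigma$ \emph{lifts} a set $X\subseteq P$ if $\lambda(\phi(E))=1_X$.

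Every $X\in\JJ(P)$ has a lift. Indeed, $1$ lifts $P$ and $0$ lifts $\varnothing$. If $E$ and $F$ lift $X$ and $Y$, then by \eqref{eq: regular} the elements $V_pEV_p^*$, $V_p^*EV_p$ and $EF$ lift $pX$, $p^{-1}X$ and $X\cap Y$.

Lifts are unique. Suppose that $V_pV_q^*$ lifts $X$. Then $1_X\delta_q=L_pL_q^*\delta_q=\delta_p$, so $p=q$ and $X=pP$. Thus only $0$ lifts $\varnothing$, and every lift of a non-empty $X$ has the form $V_pV_p^*$ with $pP=X$. Any two such projections are equal, because $p'\in pP$ implies $V_{p'}V_{p'}^*\le V_pV_p^*$.

So each $X\in\JJ(P)$ has a unique lift $E_X$, which is a projection, and $X$ is empty or principal. Taking $X=pP\cap qP$ shows that $P$ is right LCM. The $V_p$ and $E_X$ satisfy \eqref{eq: Li}, since the two sides of each relation lift the same set. Hence there is a homomorphism $\pi:C^*(P)\to B$ with $\pi(v_p)=V_p$. The $v_p$ generate $C^*(P)$, because each $e_X$ is $0$ or some $e_{pP}=v_pv_p^*$. So $\pi$ and $\phi$ are mutually inverse.
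\end{proof}

\begin{definition}[{\cite[Definition~4.1]{BRRW}}]\label{def: covariant}
An isometric representation $t$ of a right LCM semigroup $U$ is \emph{covariant} if $t_u^*t_w=0$ whenever $uU\cap wU=\varnothing$, and $t_u^*t_w=t_xt_y^*$ whenever $ux=wy$ and $uU\cap wU=uxU$.
\end{definition}

The following theorem is \cite[Theorem~4.3]{BRRW}. Its last sentence is \cite[Lemma~3.3]{BRRW}.

\begin{thm}\label{thm: main}
Let $P=U\bowtie A$ be a \ZS product satisfying (H1)--(H3). Denote by $\AA$ the universal $C^*$-algebra generated by a covariant representation $t$ of $U$ and an isometric representation $s$ of $A$ such that, for all $a\in A$ and $u\in U$,
\begin{enumerate}
\item[(K1)] $s_at_u=t_{a\cdot u}s_{a|_u}$; and
\item[(K2)] $s_a^*t_u=t_zs_{a|_z}^*$, where $z\in U$ is determined by $a\cdot z=u$.
\end{enumerate}
Then there is an isomorphism $\pi:C^*(P)\to\AA$ with
\[
\pi(v_{(u,a)})=t_us_a\quad\text{and}\quad\pi(e_{(u,a)P})=t_us_as_a^*t_u^*.
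\]
Moreover, $P$ is right LCM.
\end{thm}

\begin{proof}
By Lemma~\ref{lem: ideals}(a), $C^*(P)$ is defined. Put $V_{(u,a)}:=t_us_a$. These isometries generate $\AA$, and (K1) gives $t_us_at_ws_b=t_{u(a\cdot w)}s_{a|_wb}$, so $V$ is an isometric representation of $P$. We check the two hypotheses of Proposition~\ref{prop: criterion}.

\emph{Step 1: the homomorphism $\phi$.} By Lemma~\ref{lem: ideals}(b) we have $uP\cap wP=(uU\cap wU)\times A$. This set is empty if $uU\cap wU$ is empty, and it is $rP$ if $uU\cap wU=rU$. So \eqref{eq: v cov} shows that $v|_U$ is covariant. The pair $(v|_U,v|_A)$ satisfies (K1) because $au=(a\cdot u)\,a|_u$. If $a\cdot z=u$, then $az=u\,a|_z$, and $aP\cap uP=azP$ by Lemma~\ref{lem: ideals}(c). So \eqref{eq: v cov} gives $v_a^*v_u=v_zv_{a|_z}^*$, which is (K2). Hence there is a homomorphism $\phi:\AA\to C^*(P)$ with $\phi(V_{(u,a)})=v_uv_a=v_{(u,a)}$.

\emph{Step 2: the products $V_p^*V_q$.} Let $S=\{s_a:a\in A\}$ and $T=\{t_u:u\in U\}$, and take adjoints and products of sets elementwise. Relation (K2) gives $S^*T\subseteq TS^*$, and taking adjoints gives $T^*S\subseteq ST^*$. For $a,b\in A$ the ideals $aA$ and $bA$ are comparable by (H2), so $b=ac$ or $a=bc$ for some $c\in A$. Then $s_a^*s_b$ is $s_c$ or $s_c^*$, and hence $S^*S\subseteq SS^*$.

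Now let $p=(u,a)$ and $q=(w,b)$, so that $V_p^*V_q=s_a^*t_u^*t_ws_b$. If $uU\cap wU=\varnothing$, this is $0$. Otherwise (H1) and covariance give $t_u^*t_w\in TT^*$, and so
\begin{equation}\label{eq: chain}
V_p^*V_q\in (S^*T)(T^*S)\subseteq T(S^*S)T^*\subseteq (TS)(TS)^*=\{V_xV_y^*:x,y\in P\}.
\end{equation}

By Proposition~\ref{prop: criterion}, $P$ is right LCM and $\phi$ is an isomorphism. Take $\pi=\phi^{-1}$; the formula for $\pi(e_{(u,a)P})$ follows from $e_{pP}=v_pv_p^*$.
\end{proof}

The proof is now complete, and the next two remarks are not needed for it.

\begin{remark}
Relation (K1) is a consequence of (K2). For $a\in A$ and $z\in U$, consider the isometries $x=s_at_z$ and $y=t_{a\cdot z}s_{a|_z}$. Then (K2) gives $x^*y=1$, so $(x-y)^*(x-y)=0$ and $x=y$. The same device is known for isometries that doubly commute up to a scalar; see \cite{dJP}.
\end{remark}

\begin{remark}
The total order in (H2) was used only to obtain $S^*S\subseteq SS^*$. Theorem~\ref{thm: main} remains true if we replace (H2) by the weaker condition that $A$ is right LCM and $aP\cap bP=(aA\cap bA)P$ for all $a,b\in A$, provided that we require $s$ to be covariant. In Step~1, $v|_A$ is then covariant by \eqref{eq: v cov}. Step~2 goes through once $0$ is adjoined to $S$ and to the last set in \eqref{eq: chain}.
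\end{remark}

\section{The boundary quotient}\label{sec: boundary}

A finite subset $F$ of a right LCM semigroup $P$ is a \emph{foundation set} if every principal right ideal of $P$ meets $pP$ for some $p\in F$. The \emph{boundary quotient} $\QQ(P)$ of \cite[Definition~5.1]{BRRW} is obtained from $C^*(P)$ by imposing $\prod_{p\in F}(1-e_{pP})=0$ for every foundation set $F$. For completeness we also recover \cite[Theorem~5.2]{BRRW}. The deduction follows the original one, except that \eqref{eq: chain} takes the place of the calculations in \cite[Lemma~5.3]{BRRW}.

\begin{thm}\label{thm: boundary}
Under the hypotheses of Theorem~\ref{thm: main}, $\pi$ induces an isomorphism of $\QQ(U\bowtie A)$ onto the quotient of $\AA$ by the relations
\begin{enumerate}
\item[(Q1)] $s_as_a^*=1$ for every $a\in A$; and
\item[(Q2)] $\prod_{u\in F}(1-t_ut_u^*)=0$ for every foundation set $F$ of $U$.
\end{enumerate}
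\end{thm}

\begin{proof}
Let $p=(u,a)$ and $q=(w,b)$. If $uU\cap wU=\varnothing$, then $pP\cap qP\subseteq uP\cap wP=\varnothing$. Otherwise \eqref{eq: chain} gives $v_p^*v_q=v_xv_y^*$ for some $x,y\in P$. This is non-zero because $L_xL_y^*\delta_y=\delta_x$, so $pP\cap qP\neq\varnothing$ by \eqref{eq: v cov}. It follows that a finite set $G\subseteq P$ is a foundation set if and only if its set $G_U$ of first coordinates is a foundation set of $U$.

The isomorphism $\pi$ carries the relation imposed by such a $G$ to
\begin{equation}\label{eq: boundary}
\prod_{(u,a)\in G}(1-t_us_as_a^*t_u^*)=0.
\end{equation}
The choices $G=\{(e_U,a)\}$ and $G=F\times\{e_A\}$ give (Q1) and (Q2). Conversely, under (Q1) the product of commuting projections in \eqref{eq: boundary} equals $\prod_{u\in G_U}(1-t_ut_u^*)$, which vanishes by (Q2).
\end{proof}

\end{document}
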